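\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\AL}{\operatorname{AlgLat}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\parent}[1]{\mathsf{par}(#1)}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Reflexivity and Unicellularity]{Reflexivity and Unicellularity of \\ Weighted Shifts on Directed Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\lambda$ be a bounded weighted shift on an arbitrary directed tree. We prove that $S_\lambda$ is reflexive whenever its spectral radius is positive, and that the same holds for all operator-valued weighted shifts. An injective $S_\lambda$ with positive weights can fail to be reflexive only if it is a quasinilpotent unilateral or bilateral shift. For unilateral shifts, we show that the classical problems of characterizing reflexivity and unicellularity have no solution by a Borel condition on the weights. To do so, we attach to each rooted tree a unilateral shift which is reflexive if the tree has an infinite path and unicellular if it has none. The same construction shows that the radical weights $\omega$ for which $\ell^1(\omega)$ has only standard closed ideals form a complete coanalytic set.
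\end{abstract}

\maketitle

\section{Preliminaries}

One of the main purposes of an analytic model is to supply invariant subspaces. Chavan and Trivedi \cite{CT} constructed such a model for left-invertible weighted shifts on rooted directed trees. Function theory has since been used to prove that various classes of shifts on trees are \emph{reflexive}, that is, have enough invariant subspaces to determine the algebra they generate \cite{BDPP}, \cite{DPP} (see also \cite{CPT}). At the other extreme are the \emph{unicellular} shifts, whose invariant subspaces form a chain. Which weighted shifts are reflexive, and which are unicellular? For the simplest tree $\mathbb Z_+$, these questions go back at least to the survey of Shields \cite{Sh} and the work of Nikolskii \cite{N}.

In this paper we settle the first question for all shifts of positive spectral radius, and for all injective shifts with positive weights on trees that branch. We then show that, for quasinilpotent shifts on $\mathbb Z_+$, neither question can be answered by a Borel condition on the weights.

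Hilbert spaces are complex and separable, subspaces are closed, and $\mathbb Z_+=\{0,1,2,\dots\}$. For $T\in B(\HH)$, we write $r(T)$ for the spectral radius and $[x]$ for the invariant subspace generated by $x$. The algebra $\AL T$ consists of all $A\in B(\HH)$ with $Ax\in[x]$ for every $x$. It contains the weak operator closure $\mathcal W(T)$ of the polynomials in $T$, and $T$ is reflexive if the two are equal. A unicellular operator with a non-trivial invariant subspace $\mathcal M$ is not reflexive, because the orthogonal projection onto $\mathcal M$ belongs to $\AL T$ and does not commute with $T$.

We follow \cite{JJS} for directed trees. Our trees $\mathscr T=(V,\mathcal E)$ are countable; they may be rootless and may have leaves. A vertex is \emph{branching} if it has at least two children. An \emph{infinite path} is a sequence $(v_s)_{s\ge1}$ of vertices with $\parent{v_{s+1}}=v_s$. The weighted shift with weights $\lambda_v\ge0$ acts on $\ell^2(V)$ by
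\[
S_\lambda e_u=\sum_{v\in\mathsf{Chi}(u)}\lambda_ve_v,
\]
and is always assumed to be bounded.

\begin{definition}
An operator $T\in B(\HH)$ is \emph{graded} if there is an orthogonal decomposition $\HH=\bigoplus_{n\in\mathbb Z}\HH_n$ with $T\HH_n\subseteq\HH_{n+1}$. Some $\HH_n$ may be zero. An operator $A$ has \emph{degree} $k$ if $A\HH_n\subseteq\HH_{n+k}$ for all $n$. We call $T$ a \emph{scalar shift} if, for some interval $J\subseteq\mathbb Z$, the space $\HH_n$ is one-dimensional for $n\in J$ and zero otherwise, and $T\HH_n=\HH_{n+1}$ whenever $n,n+1\in J$.
\end{definition}

Graded operators are thus the operator-valued weighted shifts, with no restriction on the weights. Every $S_\lambda$ is graded by the generations of its tree. An infinite-dimensional scalar shift is a unilateral shift, the adjoint of one, or a bilateral shift, in each case with positive weights.

For a positive sequence $\beta$ and $1\le p<\infty$, let $\ell^p(\beta)$ be the space of formal series $F=\sum_{n\ge0}\hat F(n)z^n$ with $(\hat F(n)\beta_n)\in\ell^p$. We identify functionals with formal series through
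\[
(F,G)=\sum_{n\ge0}\hat F(n)\hat G(n).
\]
The unilateral shift with weights $\lambda_n=\beta_n/\beta_{n-1}$ is multiplication by $z$ on $\ell^2(\beta)$. The \emph{standard} subspaces of $\ell^p(\beta)$ are $\{0\}$ and the spaces $\{F:\hat F(n)=0\text{ for }n<d\}$. The shift is unicellular exactly when all its invariant subspaces are standard. A \emph{radical weight} is a positive sequence $\omega$ with $\omega_0=1$, $\omega_{m+n}\le\omega_m\omega_n$ and $\omega_n^{1/n}\to0$. In that case $\ell^1(\omega)$ is a Banach algebra whose closed ideals are its $z$-invariant subspaces.

The following consequence of circular symmetry is routine, and will be used throughout.

\begin{lemma}\label{fourier}
Let $T$ be graded, and put $J_k=\{n:T^k\HH_n\ne\{0\}\}$ for $k\ge0$.
\begin{enumerate}
\item[(i)] If $A\in\AL T$ has degree $k\ge0$, then there are scalars $c_n$, $n\in J_k$, such that $A=c_nT^k$ on $\HH_n$. On the remaining $\HH_n$, $A=0$.
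\item[(ii)] $T$ is reflexive if and only if, for every such $k$ and $A$, the sequence $(c_n)_{n\in J_k}$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in\HH_n$, then $[x]\cap\HH_{n+k}$ is $\mathbb CT^kx$ for $k\ge0$ and $\{0\}$ for $k<0$. So $\AL T$ has no non-zero element of negative degree. For $k\ge0$, the linear map $T^kx\mapsto Ax$ is well defined on $T^k\HH_n$ and has every non-zero vector as an eigenvector. This gives (i).

If $A$ has degree $k$ and is a weak limit of polynomials $p_\alpha(T)$, then $c_n=\lim_\alpha\hat p_\alpha(k)$ for all $n\in J_k$. Conversely, let $U_\theta$ be the unitary equal to $e^{in\theta}$ on $\HH_n$. Since $U_\theta TU_\theta^*=e^{i\theta}T$, conjugation by $U_\theta$ preserves $\AL T$. Hence, for any $A\in\AL T$, the operator
\[
A_k=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}U_\theta AU_\theta^*\,d\theta
\]
lies in $\AL T$ and has degree $k$. The Fej\'er means of $\sum_kA_k$ converge strongly to $A$. If $A_k\in\mathbb CT^k$ for all $k\ge0$, then $A\in\mathcal W(T)$.
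\end{proof}

Let us describe the closest earlier work. A unilateral shift is known to be reflexive if its adjoint has a non-zero eigenvalue \cite{Sh}, or if its spectral radius equals its norm \cite{BC}. For rooted trees, reflexivity is proved in \cite{BDPP} when certain radii attached to all the paths are positive, and further criteria appear in \cite{DPP}. It is also known that multiplicity can force reflexivity for algebraic reasons \cite{L}, \cite{DF}, \cite{HN}. Our Lemma \ref{rank} is an argument of that kind.

Unicellular shifts were first found by Donoghue \cite{Dg}. Sufficient conditions were given by Nikolskii \cite{N}, Domar \cite{Dm} and Yakubovich \cite{Y}, among others. Domar's bilateral examples are the building blocks of the recent counterexample to the hyperinvariant subspace problem \cite{O}, \cite{MT}. In the opposite direction, Thomas \cite{T} solved a problem of \v Silov by constructing a radical weight $\omega$ for which $\ell^1(\omega)$ has a non-standard closed ideal (see also \cite{GT}, \cite{DM} and \cite[Section 4.6]{Da}). We take from Thomas the use of a lacunary generator and of weights defined through digit expansions. The correction of errors by successively more remote terms is familiar from the theory of dual algebras \cite{BFP}.

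The paper is arranged as follows. Section 2 states the two main theorems and derives their consequences. The theorems are proved in Sections 3 and 4, and Section 5 contains examples.

\section{Main Results: Statements and Consequences}

The first theorem needs no left-invertibility, no bounded point evaluations and no bound on the powers of the operator.

\begin{theorem}\label{A}
Let $T$ be a graded operator.
\begin{enumerate}
\item[(i)] If $r(T)>0$, then $T$ is reflexive.
\item[(ii)] If for every $k\ge0$ there is an $n$ with $\dim T^k\HH_n\ge2$, then $T$ is reflexive.
\item[(iii)] If $T$ is not nilpotent, then $T$ is non-reflexive if and only if, for some $k\ge0$, one of the restrictions $T|_{\overline{\ran T^k}}$ and $T^*|_{\overline{\ran T^{*k}}}$ is a non-reflexive scalar shift.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{trees}
Let $S_\lambda$ be a weighted shift on a directed tree $\mathscr T$.
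\begin{enumerate}
\item[(i)] If $S_\lambda$ is not quasinilpotent, and in particular if it is left-invertible, then it is reflexive.
\item[(ii)] If $\mathscr T$ is leafless and has a branching vertex, and the weights are positive, then $S_\lambda$ is reflexive.
\item[(iii)] Every unicellular unilateral or bilateral weighted shift is quasinilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (iii) follow from Theorem \ref{A}(i). For (ii), let $v,v'$ be two children of one vertex. Then $S_\lambda^ke_v$ and $S_\lambda^ke_{v'}$ are non-zero and have disjoint supports, so Theorem \ref{A}(ii) applies.
\end{proof}

\begin{remark}
Suppose that $T$ is \emph{strongly circular}, that is, $e^{itD}Te^{-itD}=e^{it}T$ for some self-adjoint $D$ and all real $t$. The spectral subspaces of $D$ for the intervals $[n,n+1)$ grade $T$ (cf.\ \cite{AHHK}). Hence every strongly circular operator is reflexive or quasinilpotent.
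\end{remark}

Among shifts with positive weights on leafless trees, only the quasinilpotent shifts on $\mathbb Z_+$ and $\mathbb Z$ remain. Directed trees now play a different role: they are encoded in the weights of a unilateral shift. Call a rooted tree \emph{labelled} if $V\subseteq\mathbb Z_+$, the root is $0$, and $\parent v<v$ for all $v\in V^\circ:=V\setminus\{0\}$. Every countable rooted tree can be labelled.

\begin{definition}\label{weight}
For $n\ge0$ and $v\ge1$, put
\[
\Lambda(n)=e^{n^2}-1,\qquad N_v=10^{3^v},\qquad I_v=[N_v,2N_v^2)\cap\mathbb Z.
\]
Given a labelled tree $\mathscr T$, define functions $b_v$ on $\mathbb Z_+$ by $b_0=\Lambda$ and, for $v\in V^\circ$,
\[
b_v(n)=\begin{cases}
\lfloor n/N_v\rfloor\,\Lambda(N_v)+b_{\parent v}(n\bmod N_v)&\text{if }n<2N_v^2,\\
\Lambda(n)&\text{if }n\ge2N_v^2.
\end{cases}
\]
Let $b=\min_{v\in V}b_v$ and $\omega^{\mathscr T}_n=e^{-b(n)}$. We denote by $W_{\mathscr T}$ the unilateral shift with weights $\lambda_n=\omega^{\mathscr T}_{n+1}/\omega^{\mathscr T}_n$, $n\ge1$.
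\end{definition}

\begin{theorem}\label{B}
For every labelled tree $\mathscr T$, the sequence $\omega^{\mathscr T}$ is a radical weight and $W_{\mathscr T}$ is a quasinilpotent contraction. Moreover:
\begin{enumerate}
\item[(i)] If $\mathscr T$ has an infinite path, then $W_{\mathscr T}$ is reflexive and $\ell^1(\omega^{\mathscr T})$ has a non-standard closed ideal.
\item[(ii)] If $\mathscr T$ has no infinite path, then $W_{\mathscr T}$ is unicellular and all closed ideals of $\ell^1(\omega^{\mathscr T})$ are standard.
\end{enumerate}
\end{theorem}

We give spaces of weight sequences the product topology, and refer to \cite{K} for descriptive set theory. Recall that complete analytic and complete coanalytic sets are not Borel.

\begin{corollary}\label{borel}
Let $\mathcal R$ and $\mathcal U$ be the sets of $\lambda\in(0,1]^{\mathbb N}$ for which the unilateral shift $S_\lambda$ is reflexive and unicellular, respectively.
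\begin{enumerate}
\item[(i)] No Borel set contains $\mathcal U$ and is disjoint from $\mathcal R$.
\item[(ii)] $\mathcal R$ is complete analytic and $\mathcal U$ is complete coanalytic.
\item[(iii)] The radical weights $\omega$ for which all closed ideals of $\ell^1(\omega)$ are standard form a complete coanalytic set.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathrm{Tr}$ be the compact space of non-empty sets of finite sequences of natural numbers that are closed under taking initial segments. The members of $\mathrm{Tr}$ with an infinite path form a complete analytic set \cite[Theorem 27.1]{K}. Enumerate all finite sequences so that each comes after its proper initial segments. This labels all members of $\mathrm{Tr}$ at once, and $b_v$ depends only on $v$. By Lemma \ref{basic}(ii) below, each value $b(n)$ depends on the membership in $\mathscr T$ of at most one vertex. So $\mathscr T\mapsto\omega^{\mathscr T}$ is continuous. Theorem \ref{B} now gives (i) and the hardness assertions in (ii) and (iii).

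It remains to bound the complexity from above. Call $(x,y)\in\ell^2\times\ell^2$ a \emph{null pair} for $\lambda$ if $\inp{S_\lambda^Nx}{y}=0$ for all $N\ge0$. This is a Borel condition on $(\lambda,x,y)$. We have $\lambda\notin\mathcal U$ exactly when some null pair has $x_my_n\ne0$ for some $m\le n$. So $\mathcal U$ is coanalytic. For (iii), the radical weights form a Borel set, and we argue in the same way with $x\in\ell^1$ and $y$ in the weak$^*$ compact unit ball of $\ell^\infty$.

Finally, for $\alpha\in\ell^\infty$, the operator $e_n\mapsto\alpha_ne_{n+k}$ lies in $\AL S_\lambda$ exactly when $\alpha$ annihilates $(x_n\overline{y_{n+k}})_n\in\ell^1$ for all null pairs. By Lemma \ref{fourier} and the Hahn--Banach theorem, $\lambda\in\mathcal R$ exactly when, for all $i,j,k\ge0$ and $m\ge1$, the vector $\|S_\lambda^ke_j\|e_i-\|S_\lambda^ke_i\|e_j$ is within $1/m$ in $\ell^1$ of a finite sum of such sequences. This is an analytic condition.
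\end{proof}

\begin{remark}
Any condition built from Borel functions of the weights by sums, limits, suprema and quantifiers over the integers is Borel. So no such condition characterizes reflexivity, unicellularity, or the absence of non-standard ideals. Every such sufficient condition for unicellularity misses some unicellular shift, and every such necessary condition is satisfied by some reflexive shift. The corollary does not exclude criteria that quantify over subsequences. Lemmas \ref{criterion} and \ref{chain} are one-sided criteria of that form; we do not have one that is both necessary and sufficient.
\end{remark}

\section{Proof of the First Main Theorem}

The proof requires four lemmas. The first reduces the problem to scalar shifts.

\begin{lemma}\label{rank}
In the situation of Lemma \ref{fourier}(i), suppose that $(c_n)_{n\in J_k}$ is not constant, and put $R_n=T^k\HH_n$. Then $J_k$ is an interval, $\dim R_n=1$ for $n\in J_k$, and $TR_n=R_{n+1}$ whenever $n,n+1\in J_k$.
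\end{lemma}

\begin{proof}
Let $i<j$ be in $J_k$ with $c_i\ne c_j$, and let $x\in\HH_i$ with $T^kx\ne0$. We claim that $R_j\subseteq\mathbb CT^{k+j-i}x$. If not, there are $x'\in\HH_j$ and $y'\in\HH_{j+k}$ with
\[
\inp{T^kx'}{y'}=1,\qquad \inp{T^{k+j-i}x}{y'}=0.
\]
If $j\le i+k$, then $T^kx$ is not a multiple of $T^{k+i-j}x'$, as one sees by applying $T^{j-i}$. So there is $y\in\HH_{i+k}$ with $\inp{T^kx}y=1$ and, in case $j\le i+k$, $\inp{T^{k+i-j}x'}y=0$. Then $y-y'$ is orthogonal to $T^N(x+x')$ for every $N\ge0$, whereas $\inp{A(x+x')}{y-y'}=c_i-c_j\ne0$. This contradiction proves the claim.

By the claim, $T^{j-i}:R_i\to R_j$ is a bijection between one-dimensional spaces. Every element of $J_k$ belongs to such a pair $i,j$, so all non-zero $R_n$ are one-dimensional. If $J_k$ meets both $(-\infty,n]$ and $[n+1,\infty)$, there is such a pair with $i\le n<j$, since $c$ is not constant. The bijection $R_i\to R_j$ factors through $T:R_n\to R_{n+1}$, which is therefore non-zero.
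\end{proof}

We next construct invariant subspaces for unilateral shifts.

\begin{definition}
A positive non-increasing sequence $\beta$ has \emph{property} (P) if, for all $i,j,k\in\mathbb Z_+$ with $i\ne j$, there are $F\in\ell^1(\beta)$ and $G\in\ell^1(1/\beta)$ such that
\begin{equation}\label{P}
(z^NF,G)=0\quad(N\ge0),\qquad \hat F(n)\hat G(n+k)=\delta_{n,i}-\delta_{n,j}\quad(n\ge0).
\end{equation}
\end{definition}

Property (P) implies that multiplication by $z$ on $\ell^2(\beta)$ is reflexive. Indeed, if $Az^n=c_nz^{n+k}$ and $AF\in[F]$, then $0=(AF,G)=c_i-c_j$.

All our solutions of \eqref{P} come from one recursion. Fix $i,j,k$, and put
\[
L_0=\max(i,j)+k,\qquad F_0=z^i+z^j,\qquad G_0=z^{i+k}-z^{j+k}.
\]
For a polynomial $F$, write $\check F(z)=F(1/z)$. Then $(z^NF,G)$ is the coefficient of $z^N$ in $\check FG$. Let $E_0$ be the part of $\check F_0G_0$ with non-negative exponents. Suppose that we are given numbers $a_s>0$ and positive integers $K_s,M_s$ $(s\ge1)$ such that
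\begin{equation}\label{gap}
M_s>2L_{s-1},\qquad\text{where }L_s=L_{s-1}+K_sM_s.
\end{equation}
Put $\tau_s=z^{M_s}/a_s$, and define
\begin{equation}\label{rec}
\begin{aligned}
F_s&=F_{s-1}-a_sz^{M_s},& E_s&=(\tau_s\check F_{s-1})^{K_s}E_{s-1},\\
G_s&=G_{s-1}+D_s,& D_s&=\sum_{q=1}^{K_s}\tau_s^q\,\check F_{s-1}^{\,q-1}E_{s-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{scheme}
If $\sum_sa_s\beta_{M_s}<\infty$ and $\sum_s\|D_s\|_{\ell^1(1/\beta)}<\infty$, then $F=\lim F_s$ and $G=\lim G_s$ satisfy \eqref{P}.
\end{lemma}

\begin{proof}
By induction and \eqref{gap}, $F_s,G_s,E_s$ are polynomials of degree at most $L_s$, the exponents of $\tau_s\check F_{s-1}$ lie in $(L_{s-1},M_s]$, and those of $D_s$ lie in $[M_s,L_s]$. Since $\check F_s=\check F_{s-1}-\tau_s^{-1}$, the sum $\check F_sD_s$ telescopes to $E_s-E_{s-1}$. Hence
\[
\check F_sG_s=\check F_{s-1}G_{s-1}-\tau_s^{-1}G_{s-1}+E_s-E_{s-1}.
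\]
The term $\tau_s^{-1}G_{s-1}$ has only negative exponents. So, by induction, $(z^NF_s,G_s)=\hat E_s(N)$ for $N\ge0$. This is zero when $N\le L_{s-1}$, and letting $s\to\infty$ gives the first half of \eqref{P}.

The series $F$ is supported on $\{i,j,M_1,M_2,\dots\}$, and the second half of \eqref{P} is clear for $n=i,j$. Only the term $q=1$ of $D_s$ can contribute to $\hat G(M_s+k)$, so $\hat G(M_s+k)=\hat E_{s-1}(k)/a_s$. This vanishes for $s=1$ because $(z^kF_0,G_0)=0$, and for $s>1$ because $k\le L_0$.
\end{proof}

In this section we need only the case $K_s=1$.

\begin{lemma}\label{criterion}
Let $\beta$ be positive and non-increasing. Suppose that for every $L_0\ge1$ there are integers $M_s>2L_{s-1}$, where $L_s=L_{s-1}+M_s$, such that $\beta_{M_1}\le1/4$ and
\[
\beta_{M_{s+1}}\le\tfrac14\beta_{M_s},\qquad \beta_{M_s}\beta_{M_{s+1}}\le16^{-s}\beta_{L_{s+1}}\qquad(s\ge1).
\]
Then $\beta$ has property {\rm(P)}.
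\end{lemma}

\begin{proof}
Take $K_s=1$ and $a_s=2^{-s}/\beta_{M_s}$. Write $|E|$ for the sum of the moduli of the coefficients of $E$. Since $a_1\ge2=|F_0|$ and $a_{s+1}\ge2a_s$, we have $|F_s|\le2a_s$ for $s\ge1$. As $|E_0|\le4$,
\[
|E_s|\le4\prod_{l=1}^s\frac{|F_{l-1}|}{a_l}\le\frac{2^{s+2}}{a_s},\qquad
\|D_{s+1}\|_{\ell^1(1/\beta)}\le\frac{2^{s+2}}{a_sa_{s+1}\beta_{L_{s+1}}}\le2^{3-s}.
\]
Now apply Lemma \ref{scheme}.
\end{proof}

\begin{lemma}\label{scalar}
A scalar shift $T$ with $r(T)>0$ is reflexive.
\end{lemma}

\begin{proof}
First let $T$ be multiplication by $z$ on $\ell^2(\beta)$. We may assume that $\|T\|\le1$ and $\beta_0=1$. Then $\phi(n)=-\log\beta_n$ is non-decreasing, and $\rho=-\log r(T)$ lies in $[0,\infty)$.

If $\phi(n)/n$ is bounded, we use the classical argument. For small $\zeta>0$, the series $G=\sum\zeta^nz^n$ is a bounded functional. It annihilates $[F]$ for $F=z^{n+1}-\zeta z^n$. With $A$ as in Lemma \ref{fourier}, we get $0=(AF,G)=(c_{n+1}-c_n)\zeta^{n+k+1}$, so $c$ is constant.

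Suppose now that $\phi(n)/n$ is unbounded. We claim that, for every $\kappa>\rho$ and $L\ge1$, there are arbitrarily large $M$ with
\begin{equation}\label{window}
\phi(M)\ge\kappa M,\qquad \phi(M+L)-\phi(M)\le\kappa L.
\end{equation}
Put $h(n)=\phi(n)-\kappa n$. If the claim fails, then for all large $M$, $h(M)\ge0$ implies $h(M+L)>h(M)$. Choose a large $n_1$ with $h(n_1)\ge\kappa L$. Since $\phi$ is non-decreasing, $h\ge0$ on $[n_1,n_1+L]$, and hence on $[n_1,\infty)$. Thus $\phi(M+L)-\phi(M)>\kappa L$ for all $M\ge n_1$. This gives $\|T^{n_1+mL}\|\le e^{-\kappa mL}$ for all $m$, and so $r(T)\le e^{-\kappa}$, a contradiction.

Given $L_0$, put $\kappa_s=\rho+1/s$. Choose $M_s$ successively to satisfy \eqref{window} with $\kappa=\kappa_s$ and $L=L_{s-1}$. Take it so large that $M_s>2L_{s-1}$, that $\beta_{M_s}\le\beta_{M_{s-1}}/4$ (with $M_0=0$), and that
\[
\kappa_sM_s-\kappa_{s+1}(M_s+L_{s-1})\ge s\log16.
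\]
Then
\[
\beta_{M_s}\beta_{M_{s+1}}/\beta_{L_{s+1}}\le\exp(-\kappa_sM_s+\kappa_{s+1}L_s)\le16^{-s},
\]
and Lemma \ref{criterion} shows that $T$ is reflexive.

Reflexivity passes to adjoints, so only the bilateral case remains. There, the restriction of $T$ to $\bigoplus_{n\ge0}\HH_n$ and its compression to $\bigoplus_{n<0}\HH_n$ cannot both be quasinilpotent. Passing to $T^*$ if necessary, assume that the first is not. Then the restriction to $\bigoplus_{n\ge m}\HH_n$ is reflexive for every $m\le0$. So each sequence $c$ in Lemma \ref{fourier} is constant on every $[m,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (ii) follows from Lemmas \ref{fourier} and \ref{rank}.

To prove (iii), suppose that $T$ is not reflexive. Take $A\in\AL T$ of degree $k$ with $c$ non-constant. By Lemma \ref{rank}, $T_0=T|_{\overline{\ran T^k}}$ is a scalar shift. The interval $J_k$ is infinite because $T$ is not nilpotent. Assume that it is unbounded below. For each $n\in J_k$, we have $A=c_nT^k$ on $R_{n-k}$, and $T^kR_{n-k}=R_n\ne\{0\}$. So the restriction of $A$ shows that $T_0$ is not reflexive. If $J_k$ is unbounded above, apply the same argument to $T^*$ and $A^*$ with the grading reversed.

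Conversely, suppose that $T_0$ is not reflexive. Take $A_0\in\AL T_0$ of degree $l$ with $A_0\notin\mathbb CT_0^l$. Then $A_0T^kx\in[T^kx]\subseteq[x]$ for all $x$. So $A_0T^k$ belongs to $\AL T$, has degree $k+l$, and is not a multiple of $T^{k+l}$. Thus $T$ is not reflexive. The case of $T^*$ is the same.

Finally, $\|T^{n+k}\|\le\|T_0^n\|\,\|T^k\|$ gives $r(T)\le r(T_0)$, and likewise for $T^*$. Hence (i) follows from (iii) and Lemma \ref{scalar}.
\end{proof}

\section{Proof of the Second Main Theorem}

Fix a labelled tree $\mathscr T$, keep the notation of Definition \ref{weight}, and write $\omega=\omega^{\mathscr T}$. The blocks $I_v$ are disjoint, since $N_{v+1}=N_v^3$. The function $\Lambda$ is superadditive, that is, $\Lambda(m+n)\ge\Lambda(m)+\Lambda(n)$, and it satisfies
\begin{equation}\label{growth}
\Lambda(n+1)\ge e^{2n+1}\Lambda(n).
\end{equation}

\begin{lemma}\label{basic}
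The following statements hold.
\begin{enumerate}
\item[(i)] The functions $b_v$ and $b$ are superadditive and non-decreasing, and lie between $0$ and $\Lambda$.
\item[(ii)] $b=b_v$ on $I_v$ for $v\in V^\circ$, and $b=\Lambda$ outside these blocks. In particular, $b(N_v)=\Lambda(N_v)$.
\item[(iii)] $b(n)\ge e^{n/2}-1$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $v$. The superadditivity of $\Lambda$ gives $0\le b_v\le\Lambda$, and hence $b_v(m+n)\ge b_v(m)+b_v(n)$ when $m+n\ge2N_v^2$. Let $m+n<2N_v^2$. If adding the remainders of $m$ and $n$ modulo $N_v$ produces no carry, use the superadditivity of $b_{\parent v}$. If it produces a carry, use $2\Lambda(N_v-1)\le\Lambda(N_v)$. A minimum of superadditive functions is superadditive, and a non-negative superadditive function is non-decreasing. This proves (i).

Outside $I_v$ we have $b_v=b_{\parent v}$. So $b_v=b_u$ on $I_u$ when $u\in V^\circ$ is $v$ or an ancestor of $v$, and $b_v=\Lambda$ elsewhere. This proves (ii). For (iii), note that $b(n)\ge\Lambda(N_v)\ge e^{n/2}-1$ on $I_v$.
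\end{proof}

\begin{lemma}\label{path}
If $\mathscr T$ has an infinite path, then $\beta_n=\omega_{n+1}$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
Fix $i,j,k$, and hence $L_0$. Discarding an initial part of the path $(v_s)_{s\ge1}$, we may assume that $v_1\ne0$ and $N_{v_1}\ge4(L_0+1)$. Put $P_s=N_{v_s}$ and $B_s=\Lambda(P_s)=b(P_s)$. We run the recursion \eqref{rec} with
\[
M_s=P_s-1,\qquad K_s=P_s,\qquad a_s=2^{-s}e^{B_s}.
\]
By induction $L_s<P_s^2$, and \eqref{gap} holds. Also $a_s\beta_{M_s}=2^{-s}$. By Lemma \ref{scheme}, it remains to estimate the $D_s$.

We first record that, for $1\le m\le t$, integers $0\le d_l\le P_l$ and $0\le y<P_m$,
\begin{equation}\label{digits}
b\Big(y+\sum_{l=m}^td_lP_l\Big)\le\Lambda(y)+\sum_{l=m}^td_lB_l.
\end{equation}
Indeed, $y+\sum_{l=m}^{h}d_lP_l<2P_h^2<P_{h+1}$ for each $h$. So we may bound $b$ by $b_{v_t}$ and remove the digits one at a time, using Definition \ref{weight}.

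Fix $s\ge1$ and $1\le q\le P_{s+1}$, and put $Q=q+P_1+\dots+P_s$. The $q$th term of $D_{s+1}$ is
\[
D_{s+1,q}=\tau_{s+1}^q\,\check F_s^{\,q-1}\prod_{l=1}^s(\tau_l\check F_{l-1})^{P_l}\,E_0,\qquad
\check F_l=z^{-i}+z^{-j}-\sum_{m=1}^l\tau_m^{-1}.
\]
It expands into at most $4(s+2)^Q$ monomials $\pm z^{\varepsilon}\tau_1^{\nu_1}\cdots\tau_{s+1}^{\nu_{s+1}}$, where
\[
\varepsilon\le L_0,\qquad\nu_l\le P_l,\qquad\nu_{s+1}=q,\qquad\nu_s\ge P_s-q+1.
\]
Consider one of them. Its exponent $n=\varepsilon+\sum\nu_l(P_l-1)$ is non-negative. Let $\nu_l^\pm=\max(\pm\nu_l,0)$ and $\sigma^\pm=\sum\nu_l^\pm$. Then
\[
Q\ge\sigma^+\ge\max(q,P_s)\ge Q/3,\qquad \sigma^+\ge4(L_0+1).
\]
The norm of the monomial in $\ell^1(1/\beta)$ is at most $2^{(s+1)Q}e^{-\Gamma}$, where
\[
\Gamma=\sum_l\nu_lB_l-b(n+1).
\]
We claim that
\begin{equation}\label{gain}
\Gamma\ge\tfrac12\,b(\lfloor\sigma^+/4\rfloor).
\end{equation}
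Put $x=\sum\nu_l^+P_l$. By \eqref{digits}, $b(x)\le\sum\nu_l^+B_l$. Since $\varepsilon+1\le\sigma^+/4$,
\begin{equation}\label{position}
n+1\le x-\tfrac34\sigma^+-\sum_l\nu_l^-(P_l-1).
\end{equation}

\emph{Case 1: $\sigma^-\le\sigma^+/2$.} By \eqref{position}, $n+1+\sum\nu_l^-P_l+\lfloor\sigma^+/4\rfloor\le x$. Superadditivity gives $\Gamma\ge b(\lfloor\sigma^+/4\rfloor)$.

In the remaining cases $\sigma^->\sigma^+/2$, so it suffices to prove that $\Gamma\ge b(\sigma^-)/2$. Let $h\le s$ be the largest index with $\nu_h<0$. Then $\sum\nu_l^-B_l\le\sigma^-B_h$. By \eqref{growth},
\begin{equation}\label{ratio}
B_m\ge4P_m\Lambda(P_m-1)\ge4P_mB_h\qquad(m>h).
\end{equation}

\emph{Case 2: $\sigma^-\ge P_{h+1}$.} By \eqref{position}, $n+1+\sigma^-\le x$, so $\Gamma\ge b(\sigma^-)-\sigma^-B_h$. By superadditivity and \eqref{ratio},
\[
b(\sigma^-)\ge\lfloor\sigma^-/P_{h+1}\rfloor B_{h+1}\ge2\sigma^-B_h,
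\]
which gives the required bound.

\emph{Case 3: $\sigma^-<P_{h+1}$.} Let $m$ be the least index greater than $h$ with $\nu_m>0$. Since $\sum_{l<h}\nu_l^+P_l\le P_h-2$, inequality \eqref{position} gives
\[
n+1\le\sum_{l\ge m}\nu_lP_l-1=(P_m-1)+(\nu_m-1)P_m+\sum_{l>m}\nu_lP_l.
\]
Using \eqref{digits}, \eqref{ratio} and $\sigma^-<P_m$, we obtain
\[
\Gamma\ge B_m-\Lambda(P_m-1)-\sigma^-B_h\ge B_m/2\ge b(\sigma^-)/2.
\]

This proves \eqref{gain}. Since $s\le Q$, it follows that
\[
\|D_{s+1,q}\|_{\ell^1(1/\beta)}\le4(Q+2)^Q\,2^{(Q+1)Q}\exp\big(-\tfrac12b(\lfloor Q/12\rfloor)\big).
\]
Distinct pairs $(s,q)$ give distinct values of $Q$, and the right side is summable over $Q$ by Lemma \ref{basic}(iii).
\end{proof}

For the converse, we extract an infinite path from a non-standard invariant subspace. The first step uses only that $b$ is non-negative and non-decreasing, with $\sum e^{-b(n)}<\infty$.

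\begin{lemma}\label{chain}
Let $1\le p<\infty$. If $\ell^p(\omega)$ has a non-standard $z$-invariant subspace, then there are integers $0\le d<n_1<n_2<\cdots$ such that
\begin{equation}\label{step}
b(n_{l+1})-b(n_{l+1}-n_l+d)\le3n_l\,b(n_l)\qquad(l\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the least exponent that occurs in an element of the subspace, and take an element $F$ with $\hat F(d)=1$. Since the subspace is not standard, it is annihilated by a functional $G$ with $\hat G(n)\ne0$ for some $n\ge d$. We scale $G$ so that $\|F\|\,\|G\|\le1$. For $n\ge d$, the equation $(z^{n-d}F,G)=0$ reads
\begin{equation}\label{conv}
\hat G(n)=-\sum_{m\ge1}\hat F(d+m)\hat G(n+m).
\end{equation}
In particular, $\hat G(n)\ne0$ for infinitely many $n$.

Put $\gamma_n=e^{2nb(n)}|\hat G(n)|$ and $\xi_{n,m}=e^{2nb(n)}|\hat F(d+m)\hat G(n+m)|$. By \eqref{conv} and the bound $|\hat F(d+m)|\le\|F\|e^{b(n+m)}$,
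\begin{equation}\label{xi}
\gamma_n\le\sum_{m\ge1}\xi_{n,m},\qquad\xi_{n,m}\le\|F\|\,e^{-b(n+m)}\gamma_{n+m}.
\end{equation}
Choose $n_*>d$ with $\|F\|\sum_{n>n_*}e^{-b(n)}\le1/2$ and $e^{-n_*b(n_*)}<1/2$. Then $\gamma_n\le\frac12\sup_{n'>n}\gamma_{n'}$ for $n\ge n_*$. As $\gamma$ is not eventually zero, it is unbounded. Choose $n_1\ge n_*$ with $\gamma_{n_1}\ge1$.

Suppose that $n=n_l\ge n_*$ and $\gamma_n\ge1$. By \eqref{xi}, the indices $m$ with $\gamma_{n+m}<1$ contribute at most $1/2$ to $\sum_m\xi_{n,m}$. By H\"older's inequality, those with $b(n+m)-b(d+m)>3nb(n)$ contribute at most $e^{-nb(n)}\|F\|\,\|G\|<1/2$. So some $m$ is of neither kind, and we put $n_{l+1}=n+m$.
\end{proof}

\begin{lemma}\label{decode}
If there are integers $0\le d<n_1<n_2<\cdots$ satisfying \eqref{step}, then $\mathscr T$ has an infinite path.
\end{lemma}

\begin{proof}
Let $n>d$, and let $f$ be $b$ or one of the $b_v$. Call an interval $[y,y']$ of $\mathbb Z_+$ \emph{$n$-flat for $f$} if
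\[
y'-y=n-d\qquad\text{and}\qquad f(y')-f(y)\le3nb(n).
\]
Thus \eqref{step} says that the interval of length $n_l-d$ ending at $n_{l+1}$ is $n_l$-flat for $b$. The following three facts come from \eqref{growth} and Lemma \ref{basic}(i).
\begin{enumerate}
\item[(a)] If $x\ge1$ and $f(x)=\Lambda(x)$, then $f(x)-f(x-1)\ge\Lambda(x)/2$.
\item[(b)] If $x\in I_w$ is a multiple of $N_w$, then $b_w(x)-b_w(x-1)\ge\Lambda(N_w)/2$.
\item[(c)] If $x>n$, then $\Lambda(x)/2>3nb(n)$.
\end{enumerate}

By (a) and (c), $b(n_{l+1})\ne\Lambda(n_{l+1})$. After discarding initial terms, we may therefore assume that $n_l>2d$ and $n_l\in I_{v(l)}$, with $v(l)\in V^\circ$, for all $l$. The sequence $v(l)$ is non-decreasing and unbounded.

Consider an index $l$ with $v=v(l)<v'=v(l+1)$, and write $n=n_l$, $n'=n_{l+1}$. Since $N_{v'}>n$ and $b(N_{v'})=\Lambda(N_{v'})$, facts (a) and (c) show that
\begin{equation}\label{inside}
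[n'-n+d,\,n']\subseteq I_{v'}.
\end{equation}
In particular, $n'>N_{v'}+d$. This inequality persists while the sequence stays in the same block. Discarding more terms, we may assume that $n_l>N_{v(l)}+d$ for all $l$.

We now show that $v$ is an ancestor of $v'$. By \eqref{inside}, $b_{v'}$ has an $n$-flat interval. Suppose that $w>v$ and that $b_w$ has an $n$-flat interval $[y,y']$. Then $N_w>n$. By (a) and (c), $y'<2N_w^2$. By (b) and (c), $(y,y']$ contains no multiple of $N_w$. Reducing modulo $N_w$ therefore gives an $n$-flat interval for $b_{\parent w}$.

Repeating this step, we reach an ancestor $u\le v$ of $v'$ for which $b_u$ has an $n$-flat interval $[y,y']$. Here $y'\ge n-d\ge N_v+1$. If $u<v$, then $b_u(y')=\Lambda(y')$. Since $n<2N_v^2$ and $b(n)\le2N_v\Lambda(N_v)$, fact (a) would give
\[
\tfrac12\Lambda(N_v+1)\le3nb(n)\le12N_v^3\Lambda(N_v),
\]
contrary to \eqref{growth}. Hence $u=v$.

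So each of the infinitely many distinct values of $v(l)$ is an ancestor of the next, and they all lie on an infinite path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{basic}, $\omega$ is a non-increasing radical weight, and $\|W_{\mathscr T}^N\|\le\omega_N$. So $W_{\mathscr T}$ is a quasinilpotent contraction. It is multiplication by $z$ on $\ell^2(\beta)$, where $\beta_n=\omega_{n+1}$. The map $F\mapsto zF$ identifies $\ell^p(\beta)$ with the standard subspace of codimension one in $\ell^p(\omega)$.

If $\mathscr T$ has an infinite path, then $\beta$ has property (P) by Lemma \ref{path}, so $W_{\mathscr T}$ is reflexive. Take $F,G$ as in \eqref{P} with $i=k=0$ and $j=1$. Since $\hat F(0)\hat G(0)=1$, the series $zF$ has a non-zero coefficient of $z$, while the closed ideal it generates in $\ell^1(\omega)$ does not contain $z$. This ideal is not standard.

If $\mathscr T$ has no infinite path, then Lemmas \ref{chain} and \ref{decode} show that all $z$-invariant subspaces of $\ell^p(\omega)$ are standard. The cases $p=2$ and $p=1$ give (ii).
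\end{proof}

\section{Examples}

The examples below mark the limits of the two theorems. Put $\Omega=\{10,10^2,10^3,\dots\}$.

\begin{example}[No point evaluations]\label{e1}
On $\mathbb Z_+$, let $\lambda_n=1+n^{-1/2}$ for $n\notin\Omega$ and $\lambda_n=2^{-n^2}$ for $n\in\Omega$. Then $r(S_\lambda)=1$, so $S_\lambda$ is reflexive. However, $(\lambda_1\cdots\lambda_n)^{1/n}\to0$, so $S_\lambda^*$ has no non-zero eigenvalue. Also, the products of the weights between consecutive points of $\Omega$ are unbounded, so $S_\lambda$ is not similar to a contraction. Neither of the classical criteria recalled in Section 1 applies.
\end{example}

\begin{example}[A reflexive unilateral shift of trace class]\label{e2}
Donoghue's shift, with weights $2^{-n}$, is unicellular \cite{Dg}. Replace $2^{-n}$ by $2^{-n^3}$ for $n\in\Omega$. Given $L_0$, take $M_s=10^{s+s_0}$ with $s_0$ large. Then $L_s\le2M_s$, and with $\beta_n=\lambda_1\cdots\lambda_n$ we have
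\[
\beta_{M_s}\le2^{-M_s^3},\qquad \beta_{M_{s+1}}/\beta_{L_{s+1}}\le2^{24M_s^2}.
\]
By Lemma \ref{criterion}, the modified shift is reflexive.
\end{example}

\begin{example}[A branch or a leaf]\label{e3}
Start again from Donoghue's shift. If we attach a second infinite branch to the root, with any bounded positive weights, the resulting shift is reflexive by Corollary \ref{trees}(ii). If instead we attach a single leaf to the root, the restriction to $\overline{\ran S_\lambda^2}$ is a unicellular unilateral shift, and $S_\lambda$ is not reflexive by Theorem \ref{A}(iii). So leaflessness cannot be dropped from Corollary \ref{trees}(ii).
\end{example}

\begin{example}[Two encoded trees]\label{e4}
For the tree $\mathscr T=\mathbb Z_+$, Theorem \ref{B}(i) recovers Thomas' theorem \cite{T} that non-standard ideals exist. On the other hand, let $\mathscr T$ consist of one path of each finite length, all joined at the root. Then $W_{\mathscr T}$ is unicellular, although $\mathscr T$ has paths of arbitrary length.
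\end{example}

The table summarizes the results for shifts with positive weights on leafless trees.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Directed tree & $r(S_\lambda)$ & Reflexive? \\ \hline
Has a branching vertex & arbitrary & always \\ \hline
$\mathbb Z_+$ or $\mathbb Z$ & positive & always \\ \hline
$\mathbb Z_+$ & zero & no Borel criterion \\ \hline
\end{tabular}
\end{center}

\end{document}
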